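\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=2.75cm,top=2.9cm,bottom=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\title{Resource Buying Games and Matroids: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{resource buying game}, every player selects a feasible set of resources and decides how much to contribute to their load-dependent costs. Harks and Peis proved that, for marginally non-increasing costs, matroids are precisely the strategy spaces that guarantee a pure Nash equilibrium, and that an equilibrium of an unweighted matroid game can be found in polynomial time. We give a short, self-contained proof. Our algorithm repeats one rule: take the most expensive resource still on offer, sell it to a player who cannot do without it, and withdraw it if there is no such player. Its analysis uses no cuts, minors or tie-breaking. For non-matroids we give a simpler counterexample, which needs only two unweighted players and fixed costs.
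\end{abstract}

\section{Introduction}

We revisit \emph{resource buying games}, a model of Harks and Peis~\cite{HP} for selfish players who finance a common infrastructure. Each player picks one of her feasible sets of resources, such as a machine, a path or a spanning tree, and offers a payment for every resource. A resource can be used once the offers cover its cost, which depends on its load. No rule prescribes how costs are divided, and a pure Nash equilibrium (PNE) may fail to exist. The main result of~\cite{HP} determines the strategy spaces for which existence is guaranteed under economies of scale. Our aim is a simpler proof of that result.

\subsubsection*{Previous Work.}
Anshelevich et al.~\cite{ADTW} studied such games for paths in a graph with fixed edge costs, and found a two-player instance without a PNE. Hoefer~\cite{Hoefer} allowed economies of scale and computed a PNE efficiently when each player needs a single resource.

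Harks and Peis~\cite{HP} proved the following three statements for marginally non-increasing costs. (All numbers and comparisons refer to the arXiv version.)
\begin{itemize}
\item[(a)] A PNE of an unweighted matroid game can be computed in polynomial time (Theorem~3.1).
\item[(b)] Every weighted matroid game has a PNE. In fact, suitable payments turn any socially optimal profile into one (Theorem~4.2 and its proof).
\item[(c)] For every non-matroid anti-chain, some weighted two-player game played on two copies of it has no PNE (Theorem~5.1).
\end{itemize}
Most of the work lies in (a). Their algorithm maintains a matroid minor for each player. It repeatedly searches the minimal cuts of all these minors for one whose cheapest element is as expensive as possible. The analysis traces cuts back through earlier deletions and contractions, and it needs a separate monotonicity lemma and consistent tie-breaking.

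Takazawa~\cite{Takazawa} later extended the existence result in (b) to submodular costs. Harks et al.~\cite{HHHS} gave an efficient algorithm for matroid games with separable cost sharing protocols. In that model a deviating player can be charged the full cost of a resource she joins, rather than its marginal cost, so their result does not yield (a). We know of no proof of (a) other than that of Harks and Peis.

\subsubsection*{First Insights.}
Two small games with fixed costs show our ideas. In the first, resources $e$ and $f$ cost $1$ and $2$. Player~1 can use either of them, while player~2 must use $f$. If player~1 starts by buying the cheap resource $e$, she regrets it as soon as player~2 has paid for $f$. It is better to start at the expensive end. Player~2 cannot do without $f$, so she buys it, and its price drops to zero. Now $e$ is the most expensive resource. Nobody depends on it, so we withdraw it, and player~1 gets $f$ for free. In general, if a player buys only when all her alternatives have been withdrawn, then none of them can become cheaper afterwards.

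In the second game, resources $x$ and $y$ cost $2$ each, and $a$ costs $3$. Player~1 needs $\{a\}$ or $\{x,y\}$, and player~2 needs $\{x\}$ or $\{y\}$. Since one of $x,y$ is bought in any case, player~1 would rather pay $2$ for the other than $3$ for $a$. But when both are bought, player~2 can drop either one, so she contributes to neither. This leaves player~1 paying $4$, which is more than the cost of $a$. Hence there is no PNE. We will see that every non-matroid can reproduce this game.

\subsubsection*{Our Results and Outline.}
We prove (a), (b) and (c) directly from the basis exchange property. Section~\ref{sec:prel} states the model and the usual single-exchange test for equilibria. The main simplification is in Section~\ref{sec:algo}, where (a) reduces to comparing two prices at one moment of the algorithm. Section~\ref{sec:weighted} proves (b). There the argument is that of Harks and Peis in condensed form, and we claim no new idea. Section~\ref{sec:non} proves (c) in a stronger form. The construction in~\cite{HP} uses demands $5$ and $4$, three shared resources and a load-dependent cost. Ours uses two shared resources and fixed costs, and it works for all demands.

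Two known auxiliary lemmas are reproved in the appendix, in a few lines each. There we also show that our analysis covers the original algorithm of~\cite{HP}.

\subsubsection*{Connection to Greedy Algorithms and Auctions.}
For one player, our algorithm is the reverse-delete greedy algorithm, which goes back to Kruskal~\cite{Kruskal}. Charging marginal costs in non-increasing order is the idea of Harks and Peis. Our change is to withdraw expensive resources immediately and one at a time, which makes their search for cuts unnecessary. Selling at the moment when the alternatives run out resembles clinching in the auctions of Ausubel~\cite{Ausubel} and of Bikhchandani et al.~\cite{BVSV}. The latter auction sells a basis of a single matroid at Vickrey prices, and its analysis was simplified by Peis and Rieken~\cite{PR}.

\section{Preliminaries}\label{sec:prel}

\paragraph{The Model.}
There is a set $N$ of $n$ players and a set $E$ of $m$ resources. Player $i$ has a demand $d_i>0$ and a non-empty family $\cS_i\subseteq 2^E$ of \emph{configurations}. The game is \emph{unweighted} if all demands are $1$. A tuple $S=(S_i)_{i\in N}$ of subsets of $E$ puts the load $\ell_e(S)=\sum_{i:\,e\in S_i}d_i$ on resource $e$, at a cost of $c_e(\ell_e(S))$. Throughout, $c_e$ is non-decreasing, $c_e(0)=0$, and $c_e$ is \emph{marginally non-increasing}:
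\begin{equation}\label{eq:concave}
c_e(s+\delta)-c_e(s)\ \ge\ c_e(t+\delta)-c_e(t)\qquad\text{for } s\le t \text{ and } \delta\ge 0 .
\end{equation}
Loads may be taken to be integers or reals. A \emph{fixed cost}, which has the same value at every positive load, satisfies~\eqref{eq:concave}. A profile $S$ of configurations is \emph{socially optimal} if it minimizes $\sum_e c_e(\ell_e(S))$.

Player $i$ chooses $S_i\in\cS_i$ and payments $p_i\in\R_+^E$. Resource $e$ is \emph{bought} if $\sum_i p_i^e\ge c_e(\ell_e(S))$. The private cost of $i$ is $\sum_e p_i^e$ if every resource of $S_i$ is bought, and $\infty$ otherwise. The pair $(S,p)$ is a PNE if no player can lower her private cost by changing her own configuration and payments.

\paragraph{Matroid Games.}
We write $X+e$ for $X\cup\{e\}$ and $X-e$ for $X\setminus\{e\}$. An \emph{anti-chain} is a non-empty family of sets none of which contains another. It is the family of \emph{bases} of a matroid if it has the \emph{exchange property}: for any members $X,Y$ and any $x\in X\setminus Y$, the set $X-x+y$ is a member for some $y\in Y\setminus X$. Otherwise we call it a \emph{non-matroid}. In a \emph{matroid game}, the configurations of each player $i$ are the bases $\cB_i$ of a matroid. For algorithmic statements, matroids are given by independence oracles.

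Given $B=(B_i)_{i\in N}$, the \emph{price} at which player $i$ can join resource $f$ is
\[
q_i^f(B)=c_f(\ell_f(B)+d_i)-c_f(\ell_f(B))\ \ge\ 0 .
\]
We call $f\notin B_i$ a \emph{substitute} for $e$ in the basis $B_i$ if $e\in B_i$ and $B_i-e+f\in\cB_i$. The following test is also used in~\cite{HP}. It expresses the textbook fact that a basis has minimum weight if no single exchange improves it. A proof is in Appendix~\ref{app:test}.

\begin{lemma}\label{lem:test}
A strategy profile $(B,p)$ of a matroid game is a PNE if
\begin{itemize}
\item[\textup{(P1)}] $\sum_i p_i^e=c_e(\ell_e(B))$ for every $e$, and $p_i^e=0$ whenever $e\notin B_i$;
\item[\textup{(P2)}] $p_i^e\le q_i^f(B)$ whenever $f$ is a substitute for $e$ in $B_i$.
\end{itemize}
\end{lemma}

\section{An Algorithm for Unweighted Matroid Games}\label{sec:algo}

The algorithm keeps a set $A$ of \emph{open} resources and, for each player $i$, the set $B_i$ of resources sold to her so far. Since all demands are $1$, all players face the same current price
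\[
q^e=c_e(\ell_e(B)+1)-c_e(\ell_e(B)).
\]
This price changes only when $e$ is sold, and by~\eqref{eq:concave} it never rises. We say that player $i$ \emph{needs} an open resource $e$ if $e\notin B_i$ and $(A\cup B_i)-e$ contains no basis from $\cB_i$. All ties in Algorithm~\ref{alg} may be broken arbitrarily.

\begin{algorithm}[ht]
\caption{\textsc{Sell or Close}}\label{alg}
\begin{algorithmic}[1]
\STATE $A\leftarrow E$;\quad $B_i\leftarrow\emptyset$ and $p_i\leftarrow 0$ for all $i\in N$
\WHILE{$A\neq\emptyset$}
  \STATE choose $e\in A$ of highest current price $q^e$
  \IF{some player $i$ needs $e$}
    \STATE \emph{sell} $e$ to one such player $i$:\quad $p_i^e\leftarrow q^e$, then $B_i\leftarrow B_i+e$
  \ELSE
    \STATE \emph{close} $e$:\quad $A\leftarrow A-e$
  \ENDIF
\ENDWHILE
\STATE \textbf{return} $(B,p)$
\end{algorithmic}
\end{algorithm}

Each resource is sold at most $n$ times and closed once, so there are at most $(n+1)m$ iterations. An iteration makes at most $n$ tests of whether a set contains a basis. Each test is a rank computation with $O(m)$ oracle calls, so the running time is polynomial.

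\begin{theorem}\label{thm:algo}
For every unweighted matroid game with marginally non-increasing costs, Algorithm~\ref{alg} returns a PNE.
\end{theorem}

\begin{proof}
The set $A\cup B_i$ never grows. It always contains a basis of player $i$, because it starts as $E$ and loses only resources that she does not need. In the end it equals her output set, which we denote by $B_i^*$. For $e\in B_i^*$, let $U$ be the set $A\cup B_i$ at the moment when $e$ was sold to $i$. Then
\begin{equation}\label{eq:key}
B_i^*\subseteq U,\qquad\text{and}\qquad U-e\ \text{ contains no basis of player } i .
\end{equation}
Thus $B_i^*$ contains a basis while none of its proper subsets does, so $B_i^*\in\cB_i$. The buyers of a resource pay its successive marginal costs, which gives (P1).

For (P2), let $f$ be a substitute for $e$ in $B_i^*$. By~\eqref{eq:key} we have $f\notin U$, so $f$ was closed before $e$ was sold to $i$. When $f$ was closed, $e$ was open, and therefore $q^e\le q^f$ at that moment. From then on $q^f$ did not change and $q^e$ did not rise. Hence $p_i^e$ is at most the final price of $f$, and Lemma~\ref{lem:test} applies.
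\end{proof}

This proves (a). The next observation is not needed for (a), (b) or (c). It shows that Theorem~\ref{thm:algo} also gives the correctness of the cut-based algorithm itself (proof in Appendix~\ref{app:sim}).

\begin{proposition}\label{prop:sim}
Every output of the algorithm of Harks and Peis is a possible output of Algorithm~\ref{alg}.
\end{proposition}

\section{Weighted Matroid Games}\label{sec:weighted}

With unequal demands, the players may disagree about which resource is the most expensive. Following~\cite{HP}, we start instead from a social optimum, which exists because there are finitely many profiles of bases.

\begin{theorem}\label{thm:weighted}
In a weighted matroid game with marginally non-increasing costs, every socially optimal profile $B$ admits payments $p$ such that $(B,p)$ is a PNE.
\end{theorem}

\begin{proof}
Fix a resource $e$. For each player $i$ with $e\in B_i$, let $\Delta_i$ be the least price $q_i^f(B)$ of a substitute $f$ for $e$ in $B_i$, with $\Delta_i=\infty$ if there is none. By Lemma~\ref{lem:test}, it suffices to split the cost of $e$ among its users into shares $0\le p_i^e\le\Delta_i$. This is possible if
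\begin{equation}\label{eq:split}
c_e(\ell_e(B))\ \le \sum_{i:\,e\in B_i}\Delta_i .
\end{equation}
To prove~\eqref{eq:split}, we may assume that all $\Delta_i$ are finite. Let the users of $e$ move, one after another, to the substitutes that attain these values. This vacates $e$ and saves $c_e(\ell_e(B))$. All other loads only grow, so by~\eqref{eq:concave} the arrival of $i$ at her substitute adds at most $\Delta_i$ to the total cost. Since $B$ is optimal, \eqref{eq:split} follows.
\end{proof}

\section{Non-Matroid Strategy Spaces}\label{sec:non}

To reproduce the second game of the introduction, we need a choice between one resource and a pair of others. The next lemma finds such a choice in every non-matroid. It goes back to Ackermann et al.~\cite{ARV}, and our proof in Appendix~\ref{app:non} follows that of~\cite[Lemma~A.1]{HP}.

\begin{lemma}\label{lem:non}
For every non-matroid anti-chain $\cS$ there are $X,Y\in\cS$, an element $a\in X\setminus Y$ and distinct elements $b,b'\in Y\setminus X$ such that every $Z\in\cS$ with $Z\subseteq X\cup Y$ contains $a$ or contains both $b$ and $b'$.
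\end{lemma}

\begin{theorem}\label{thm:non}
For every non-matroid anti-chain $\cS$ there is a two-player game with fixed costs, and with $\cS_1$ and $\cS_2$ isomorphic to $\cS$, that has no PNE for any choice of the demands.
\end{theorem}

\begin{proof}
Give each player $i$ her own copy of $\cS$ and of its ground set, with $X_i,Y_i,a_i,b_i,b_i'$ as in Lemma~\ref{lem:non}. Make the two identifications
\[
x:=b_1=a_2,\qquad y:=b_1'=b_2 ,
\]
and leave all other resources private. The resources $x$ and $y$ cost $2$ each, and $a_1$ costs $3$. The other resources of $X_1\cup Y_1\cup X_2\cup Y_2$ are free, and all remaining resources cost $4$.

Suppose that $((Z_1,Z_2),p)$ is a PNE. Player $i$ could buy $X_i$ alone, so her private cost is at most $3$. In particular, $Z_1$ and $Z_2$ are bought. Nobody pays for a resource outside her own configuration, so a private resource is paid for by its user alone. Hence no resource of cost $4$ is used. Thus $Z_i\subseteq X_i\cup Y_i$, and Lemma~\ref{lem:non} applies to both configurations.

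Suppose first that $a_1\in Z_1$. One of $x,y$ lies in $Z_2$ and is therefore bought. Player~1 can switch to $Y_1$, keep her payment for that resource, pay $2$ for the other one, and save $3$ on $a_1$. This lowers her cost, a contradiction.

So $a_1\notin Z_1$. Then $x$ and $y$ lie in $Z_1$ and are both bought. Player~2 can choose $X_2$ and keep only her payment for $x$, so $p_2^y=0$. She can also choose $Y_2$ and keep only her payment for $y$, so $p_2^x=0$. Hence player~1 pays at least $4$, again a contradiction.
\end{proof}

\section{Conclusions and Open Questions}
Equilibria of unweighted matroid games with marginally non-increasing costs come from one run of the reverse-delete algorithm, shared by all players. Beyond matroids, existence fails already for two unweighted players and fixed costs. Our algorithm relies on all players facing the same prices, and we do not know whether a PNE of a weighted matroid game can always be computed in polynomial time.

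\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:test}}\label{app:test}
\begin{proof}
Fix a player $i$. Put $w(e)=p_i^e$ for $e\in B_i$ and $w(f)=q_i^f(B)$ for $f\notin B_i$. By (P1), her private cost is $w(B_i)$, and the least she can pay when deviating to a basis $B'$ is $w(B')$. Choose a basis $B'\in\cB_i$ of minimum weight for which the symmetric difference $B'\triangle B_i$ is smallest. It suffices to show that $B'=B_i$.

If not, let $x$ be a heaviest element of $B'\triangle B_i$, taken from $B'$ if possible. If $x\in B'$, the exchange property gives a basis $B'-x+y$ with $y\in B_i\setminus B'$. This basis is no heavier than $B'$ and closer to $B_i$, a contradiction. If $x\in B_i$, the exchange property gives a substitute $y\in B'\setminus B_i$ for $x$ in $B_i$. By the choice of $x$ we have $w(y)<w(x)$, contradicting (P2).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sim}}\label{app:sim}
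We first restate Algorithm~1 of~\cite{HP} in our notation. Resources are ranked by current price, with ties broken by a fixed order. Besides the sets $B_i$, the algorithm keeps a set $D$ of deleted resources, initially empty. A \emph{cut} of player $i$ is a set $C\subseteq E\setminus(D\cup B_i)$ such that $B_i\cup(E\setminus(D\cup C))$ contains no basis of $i$. While some $B_i$ is not a basis, the algorithm considers the inclusion-wise minimal sets among the cuts of all players. It picks one, $C^*$, whose lowest-ranked element $e^*$ ranks highest. It then sells $e^*$ at the current price to a player $i^*$ for whom $C^*$ is a cut, and adds $C^*-e^*$ to $D$.

\begin{proof}
Let \textsc{Sell or Close} always choose the highest-ranked open resource. Then closed resources always outrank open ones. Assume inductively that both algorithms have made the same sales and that $D\cap A=\emptyset$. Every cut meets $A$, since each $A\cup B_i$ contains a basis. Hence $e^*$ is open, and the set $H$ of resources that outrank $e^*$ contains all closed resources. In particular, $D\cup(C^*-e^*)\subseteq H$.

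For every $i$, the set $B_i\cup(E\setminus H)$ contains a basis of $i$. Otherwise $H\setminus(D\cup B_i)$ would be a cut, and a minimal cut inside it would have been preferred to $C^*$. So \textsc{Sell or Close} closes all open resources of $H$ without a sale, and then chooses $e^*$. Since $C^*$ is a cut of $i^*$, she now needs $e^*$, and we may sell it to her. This restores the inductive assumption. Once all $B_i$ are bases, nobody needs a resource, and \textsc{Sell or Close} only closes the remaining ones.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:non}}\label{app:non}
\begin{proof}
Since the exchange property fails, there are $X,Y\in\cS$ and $a\in X\setminus Y$ with $X-a+y\notin\cS$ for all $y\in Y\setminus X$. Choose them with $|Y\setminus X|$ minimum. As $\cS$ is an anti-chain, $Y\setminus X\neq\emptyset$.

If $Z\in\cS$ and $Z\subseteq(X\cup Y)-a$, then $Z\setminus X\subseteq Y\setminus X$, so exchange also fails for $X,Z,a$. By minimality, $Z$ contains $Y\setminus X$. If $|Y\setminus X|\ge2$, any two of its elements therefore serve as $b,b'$.

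Otherwise $Y\setminus X=\{y\}$. Then $Y$ is a proper subset of $X-a+y$, so $|X\setminus Y|\ge2$. The only member of $\cS$ inside $(X\cup Y)-y=X$ is $X$ itself. So the lemma holds with $X$ and $Y$ interchanged, with $y$ in place of $a$, and with any two elements of $X\setminus Y$ as $b,b'$.
\end{proof}

\end{document}
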